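# Collective activation of the quantumness of correlations in indistinguishable particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantumness of correlations of a fermionic or bosonic state is the least entanglement that a single-particle measurement must create with the apparatus. Copies of the state consist of identical particles, so a measurement can make them interfere with each other and with an ancilla. We show that interference can help: the quantumness is not additive, and two copies of an $n$-particle state can save an amount of entanglement linear in $n$. We also show that it never removes the cost. Every state with nonzero quantumness, pure or mixed, creates distillable entanglement at a positive rate per copy, whatever the ancilla. For fermions we give an explicit rate, and for paired fermionic states we determine the rate exactly.

## I. Introduction

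Separable states can carry correlations with no classical counterpart. This *quantumness of correlations* can be measured by the discord [1], by a distance to the classical states [2], or through the activation protocol [3], which turns it into entanglement with a measurement apparatus.

For indistinguishable particles one may study correlations between modes [4] or between particles [5], and the latter can be converted into the former [6]. Particle correlations beyond entanglement were first considered for two fermions [7]. Iemini, Debarba and Vianna [8] gave an activation protocol for any number of fermions or bosons. They identified the states that create no entanglement, and expressed the entanglement created by the others as a minimum $Q$ over single-particle bases. Later work related $Q$ to the quantumness of modes and bounded it from above [9].

These results concern measurements on one copy. Distillable entanglement, however, is a rate over many copies, and a single-particle observable can act across all of them. One must therefore ask whether such observables lower the cost, and whether they can lower it to zero.

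The closest many-copy results concern non-Gaussianity. For pure fermionic states there are subadditive participation entropies [10] and additive monotones [11], and tensor powers of non-Gaussian states have exponential Gaussian rank [12]. They do not settle our questions, since a mixture of Slater determinants can have nonzero quantumness, while a non-Gaussian bosonic Fock state has none. Nonadditivity is known for a different fermionic quantity, the entanglement of formation between modes [13].

Here we answer both questions for both statistics. We also solve the minimization of Ref. [8] for paired fermionic states, whose two-body negativity was recently obtained in Ref. [14].

Section II reviews the single-copy theory, and Sec. III introduces the collective protocol. Section IV contains the results, and Sec. V concludes. Two longer arguments are in the appendices.

## II. Quantumness of correlations

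All states have a definite particle number and finitely many modes, and logarithms are natural. Let $\rho$ describe $n$ particles with single-particle space $H$ of dimension $d$. For a unit vector $v\in H$ write $N(v)=a^\dagger(v)a(v)$. The one-body density matrix $\gamma$ is defined by $\langle v|\gamma|v\rangle=\mathrm{Tr}\,\rho N(v)$.

An orthonormal basis $u=\{u_i\}$ of $H$ defines a Fock basis of Slater determinants or permanents. A single-particle von Neumann measurement records all the $N(u_i)$. Let $\Delta_u$ be the corresponding dephasing, and let $\mathcal P$ be the set of states that are diagonal in some Fock basis.

Reference [8] shows that this measurement creates distillable entanglement $S(\Delta_u\rho)-S(\rho)$ with the apparatus, and that

$$Q(\rho):=\min_u\,[S(\Delta_u\rho)-S(\rho)]=\min_{\xi\in\mathcal P}S(\rho\|\xi). \tag{1}$$

Thus $Q$ vanishes exactly on $\mathcal P$. For a pure state, $Q$ is the least Shannon entropy of the outcomes. We shall combine Eq. (1) with the standard inequality

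$$S(\rho\|\xi)\ge-2\ln\mathrm{Tr}\sqrt\rho\sqrt\xi. \tag{2}$$

## III. Activation protocol for many copies

Place $m$ copies of $\rho$ in orthogonal spaces $H_1,\dots,H_m$, and an ancilla $\tau$ of the same species in $H_0$. The ancilla is arbitrary and may depend on $m$. We allow any orthonormal basis $\{u_i\}$ of $H_0\oplus\dots\oplus H_m$, that is, any interferometer followed by particle counting. The unavoidable entanglement per copy is

$$Q^\infty(\rho)=\lim_{m\to\infty}\frac1m\inf_\tau Q(\rho^{\otimes m}\otimes\tau).$$

Since $Q$ is subadditive, the limit exists and $Q^\infty\le Q$.

Write the component of $u_i$ in a given copy as $\sqrt{w_i}\,v_i$ with $\|v_i\|=1$, omitting zero components. Then

$$\sum_iw_i|v_i\rangle\langle v_i|=1_H,\qquad 0<w_i\le1,\qquad\sum_iw_i=d.$$

We call any such finite family a *frame*. Using the Wigner–Yanase skew information [15], define

$$I(v)=\tfrac12\big\|[N(v),\sqrt\rho]\big\|_2^2,\qquad q(\rho)=\inf_{\rm frames}\sum_iw_iI(v_i).$$

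Recall that $I(v)$ is at most the variance of $N(v)$, with equality for pure states.

## IV. Results

We first determine the states for which the collective protocol has zero cost.

**Result 1.** *For every fermionic or bosonic state $\rho\notin\mathcal P$ there is $\kappa>0$ such that, for all $m\ge1$, all ancillas $\tau$ and all $\xi\in\mathcal P$,*

$$\Big(\mathrm{Tr}\sqrt{\rho^{\otimes m}\otimes\tau}\,\sqrt\xi\Big)^2\le e^{-\kappa m}. \tag{3}$$

*Hence $Q(\rho^{\otimes m}\otimes\tau)\ge\kappa m$, and $Q^\infty$ vanishes exactly on $\mathcal P$. For fermions one may take*

$$\kappa=\frac{3}{128}\,\frac{q(\rho)}{d}. \tag{4}$$

The case of one copy and no ancilla is the characterization found in Ref. [8].

*Proof.* The claims about $Q$ follow from Eqs. (1)–(3). We prove Eq. (3) for fermions here, and for bosons in Appendix A.

(i) *Positivity of $q$.* The points $(|v\rangle\langle v|,I(v))$ have a compact convex hull, so the infimum defining $q$ is attained. If $q=0$, the vectors with $[N(v),\rho]=0$ therefore span $H$.

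Let $P,P'$ project onto two such vectors. The one-body observables commuting with $\rho$ form a linear space that is invariant under conjugation by $e^{i\theta P}$. Averaging over $\theta$ shows that it contains $PP'P+(1-P)P'(1-P)$, and hence $(1-P)P'(1-P)$. Gram–Schmidt orthogonalization thus preserves the condition $[N(v),\rho]=0$, and we obtain $\rho\in\mathcal P$.

(ii) *Doubling.* Let $\xi$ be diagonal in the modes $b_i=a(u_i)$, and put $N_i=b_i^\dagger b_i$. Regard operators, with the Hilbert–Schmidt product, as vectors of a Fock space with a second, barred set of modes. Unbarred number operators act by left multiplication and barred ones by right multiplication.

The unit vector $\Phi=\sqrt\xi$ satisfies $N_i\Phi=\bar N_i\Phi$. It is therefore annihilated by

$$L_i=N_i-\bar N_i,\qquad\beta_i=b_i(1-\bar N_i),\qquad\beta_i'=b_i^\dagger\bar N_i.$$

For $B=\sum_iz_i\beta_i$ or $B=\sum_iz_i\beta'_i$, anticommutation gives

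$$\|B\|^2\le\|\{B,B^\dagger\}\|\le\sum_i|z_i|^2. \tag{5}$$

Let $p_j$ project the doubled copy $j$ onto the vector $\sqrt\rho$. This operator is even, so it commutes with all fields outside that copy. The left side of Eq. (3) is at most $\|p_1\cdots p_m\Phi\|^2$.

(iii) *One copy.* Fix $j$, write $p=p_j$, and let $(w_i,v_i)$ be the frame of this copy. Put

$$a_i=a(v_i),\qquad n_i=a_i^\dagger a_i,\qquad\nu_i=\mathrm{Tr}\,\rho n_i,\qquad I_i=I(v_i).$$

Then $b_i=\sqrt{w_i}\,a_i+c_i$, where $c_i$ acts outside the copy. In the vector $\sqrt\rho$ we have $\langle n_i\rangle=\langle\bar n_i\rangle=\nu_i$ and $\langle n_i\bar n_i\rangle=\nu_i-I_i$. Terms that change the barred or unbarred particle number of the copy vanish between two factors $p$. Hence

$$\begin{aligned}
p\,a_i^\dagger\beta_i\,p&=\sqrt{w_i}\,\big[w_iI_i+\nu_i(1-w_i-\bar c_i^\dagger\bar c_i)\big]p,\\
p\,a_i\beta_i'\,p&=\sqrt{w_i}\,\big[w_iI_i+(1-\nu_i)\bar c_i^\dagger\bar c_i\big]p,\\
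p\,(n_i-\bar n_i)L_i\,p&=2w_iI_i\,p.
\end{aligned}$$

Let $s_i=I_i/[\nu_i(1-\nu_i)]\in[0,1]$, with $0/0=0$, and define

$$K=p\sum_i\Big\{s_i\sqrt{w_i}\big[(1-\nu_i)a_i^\dagger\beta_i+\nu_ia_i\beta_i'\big]+\tfrac12w_i(n_i-\bar n_i)L_i\Big\}.$$

Then $K\Phi=0$. The operators $\bar c_i^\dagger\bar c_i$ cancel in $Kp$, leaving

$$Kp=\lambda p,\qquad\lambda=\sum_i(w_i+s_iw_i^2)I_i\ \ge\ J:=\sum_iw_iI_i\ \ge\ q.$$

To bound $\|K\|$, expand $a_i$ in eigenvectors $e_\alpha$ of $\gamma$, with eigenvalues $\gamma_\alpha$. The part of $K$ containing the square bracket becomes a sum of $2d$ terms. Each is $p\,a^\dagger(e_\alpha)$ or $p\,a(e_\alpha)$, of squared norm $\gamma_\alpha$ or $1-\gamma_\alpha$, times an operator covered by Eq. (5). The squared norms of these terms add up to at most

$$\sum_is_i^2w_i\big[(1-\nu_i)^2\nu_i+\nu_i^2(1-\nu_i)\big]\le J.$$

This part therefore has norm at most $\sqrt{2dJ}$. The other part has norm at most $\frac12\sum_iw_i\sqrt{2I_i}\le\frac12\sqrt{2dJ}$. Thus

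$$\frac{\lambda^2}{\|K\|^2}\ge\frac{2q}{9d}. \tag{6}$$

(iv) *Many copies.* We use an exponential conjugation in the manner of Combes and Thomas [16]. Let $t=\sqrt3/2$, and set

$$\mathcal N_j=\sum_{k=1}^j(1-p_k),\qquad\Phi_j=t^{\mathcal N_j}\Phi,\qquad K'=t^{\mathcal N_{j-1}}K\,t^{-\mathcal N_{j-1}}.$$

Each monomial of $K$ has at most three fields outside copy $j$, so $K$ changes $\mathcal N_{j-1}$ by at most three. Hence $z^3z^{\mathcal N_{j-1}}Kz^{-\mathcal N_{j-1}}$ is a polynomial in $z$, of norm $\|K\|$ on the unit circle. The maximum principle gives $\|K'\|\le t^{-3}\|K\|$.

We still have $K'=pK'$ and $K'p=\lambda p$, so $\|K'(1-p)\|^2=\|K'\|^2-\lambda^2$. Moreover $K'\Phi_{j-1}=0$, which reads $\lambda p\Phi_{j-1}=-K'(1-p)\Phi_{j-1}$. It follows that

$$\|(1-p)\Phi_{j-1}\|^2\ge\frac{\lambda^2}{\|K'\|^2}\,\|\Phi_{j-1}\|^2.$$

Together with Eq. (6), this yields

$$\|\Phi_j\|^2\le\Big[1-(1-t^2)t^6\,\frac{2q}{9d}\Big]\|\Phi_{j-1}\|^2=\Big[1-\frac{3q}{128d}\Big]\|\Phi_{j-1}\|^2.$$

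Since $\|p_1\cdots p_m\Phi\|\le\|\Phi_m\|$, Eqs. (3) and (4) follow. ∎

*Example.* For a pure fermionic state, $I_i=\nu_i(1-\nu_i)$. Also $\sum_iw_i\nu_i=\mathrm{Tr}\,\gamma$ and $\sum_iw_i\nu_i^2\le\mathrm{Tr}\,\gamma^2$, with equality for an eigenbasis of $\gamma$. Hence $q=\mathrm{Tr}\,\gamma(1-\gamma)$.

Take $\sqrt{1-\epsilon}\,|1\cdots10\cdots0\rangle+\sqrt\epsilon\,|0\cdots01\cdots1\rangle$ at half filling, with $d\ge4$, so that $q=d\epsilon(1-\epsilon)$. Give the two configurations weights proportional to $(1-\epsilon)^2$ and $\epsilon^2$, and let $\xi$ be the $m$th tensor power of this mixture. Without an ancilla, the left side of Eq. (3) equals $(1-2q/d)^m$. Letting $\epsilon\to0$ shows that the constant $3/128$ cannot be replaced by any number above $2$. The dependence on $q/d$ is thus optimal.

Although $Q$ and $Q^\infty$ vanish together, their values can differ by an arbitrarily large amount.

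**Result 2.** *For fermions and for bosons, and for every sufficiently large $n$ divisible by three, there is a pure $n$-particle state with*

$$Q(\psi\otimes\psi)\le2Q(\psi)-\frac n{13}. \tag{7}$$

*In particular, $Q^\infty(\psi)\le Q(\psi)-n/26$.*

As in the counterexamples for channel entropies [17], we compare a random construction with one explicit two-copy strategy. Our strategy uses Hong–Ou–Mandel interference [18] and the fact, familiar from Bell sampling [19], that two copies turn a quadratic phase into a linear one.

*Proof.* Let $n=3k$, and take $k$ blocks of $\ell$ modes. We fix $k$ and let $\ell\to\infty$, so implied constants may depend on $k$. Consider the $D=\binom\ell3^k$ configurations $x=(x_1,\dots,x_k)$, where $x_b$ is a set of three modes in block $b$. Put

$$|\psi\rangle=\frac1{\sqrt D}\sum_x\ \prod_b\sigma(x_b)\prod_{b<b'}\ \prod_{z\in x_b,\,z'\in x_{b'}}g(z,z')\ |x\rangle. \tag{8}$$

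The $\sigma(x_b)$ are independent uniform signs, one for each triple. The $g(z,z')$ are fixed signs. Appendix B shows that, for large $\ell$, they can be chosen so that every Fock basis $\{\Phi\}$ satisfies

$$\mathbb E_\sigma\sum_\Phi|\langle\Phi|\psi\rangle|^4\le\frac{C_k}D,\qquad C_k=(3k+1)^{31}+4. \tag{9}$$

(i) *One copy.* Fix a basis. The Shannon entropy is at least the collision entropy. By Markov's inequality it is therefore at least $\ln(D/2C_k)$ for half or more of the choices of $\sigma$.

There are $\Theta(\ell^3)$ signs. By concentration on the cube [20], with probability $1-e^{-\Omega(\ell^{5/2})}$ one reaches such a choice by flipping at most a fraction $\ell^{-1/4}$ of them. This moves $\psi$ by $O(\ell^{-1/8})$. The number of outcomes is polynomial in $\ell$, so the entropy changes by $o(1)$.

The single-particle unitary group has a $1/\ell$-net, in operator norm, of size $e^{O(\ell^2\ln\ell)}$. Passing to the nearest point of the net also changes the entropy by $o(1)$. A union bound gives, with probability $1-e^{-\Omega(\ell^{5/2})}$,

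$$Q(\psi)\ge\ln D-\ln(2C_k)-o(1). \tag{10}$$

(ii) *Two copies.* Measure the modes $(a_z\pm a_z')/\sqrt2$, where the prime denotes the second copy. This reveals the total occupation of each pair $a_z,a'_z$. The two configurations overlap with probability $O(1/\ell)$, which contributes $o(1)$ to the entropy.

Otherwise we learn a uniformly random set $s_b$ of six modes in each block. What remains is a state of $6k$ qubits, with $y_z=1$ if the particle at $z$ belongs to the first copy and $y_z=0$ otherwise. Each qubit is measured in the basis $|\pm\rangle$.

A pair with $g(z,z')=-1$ contributes the sign

$$(-1)^{y_zy_{z'}+(1-y_z)(1-y_{z'})}=-(-1)^{y_z+y_{z'}}.$$

For fermions, sorting the creation operators by $z$ contributes $\pm(-1)^{\sum_zr_zy_z}$, where $r_z$ is the rank of $z$ in $\bigcup_bs_b$. Both signs are linear in $y$, so they only permute the outcomes. Without them the blocks are independent, with states

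$$\frac1{\sqrt{20}}\sum_{x_b\subset s_b}\sigma(x_b)\,\sigma(s_b\setminus x_b)\,|x_b\rangle.$$

Complementary triples have equal amplitudes, so only the 32 outcomes of even parity occur. Each has probability $T^2/320$, where $T$ is a sum of ten independent uniform signs. The mean entropy of a block is $\ln32-\mathbb E[(T^2/10)\ln(T^2/10)]$. The last expectation equals

$$\frac{168\ln0.4+384\ln1.6+324\ln3.6+128\ln6.4+20\ln10}{1024}=0.7082\ldots$$

The mean entropy of a block is thus below $\ln20-0.238$. Since $20\binom\ell6\le\binom\ell3^2$,

$$\mathbb E_\sigma\,Q(\psi\otimes\psi)\le2\ln D-0.238\,k+o(1).$$

Conditioning on the event (10) changes this bound by $o(1)$. Hence some $\sigma$ satisfies

$$2Q(\psi)-Q(\psi\otimes\psi)\ge0.238\,k-2\ln(2C_k)-o(1).$$

For large $k$, and then large $\ell$, the right side exceeds $3k/13$. ∎

We now turn to a class of states for which interference gains nothing. Group the fermionic modes into disjoint pairs. Call a configuration *paired* if every pair is full or empty, and call a state paired if it is supported on the span of these configurations. Let $\Delta$ be the dephasing in this Fock basis, and let $\mathcal U\supset\mathcal P$ be the set of all mixtures of Slater determinants.

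**Result 3.** *Every paired fermionic state, pure or mixed, satisfies*

$$Q(\rho)=Q^\infty(\rho)=\min_{\omega\in\mathcal U}S(\rho\|\omega)=S(\Delta\rho)-S(\rho). \tag{11}$$

The proof adapts a splitting argument used for the comass in calibrated geometry [21].

*Proof.* Let $\Phi=\sum_x|x\rangle|\Phi_x\rangle$ be a normalized Slater determinant of the system and an ancilla. We claim that

$$\sum_{x\ \rm paired}\|\Phi_x\|\le1. \tag{12}$$

Creation and annihilation operators map Slater determinants to multiples of Slater determinants. The components of $\Phi$ with the first pair full or empty are therefore such multiples on the remaining modes.

Let $\nu,\nu'$ be the mean occupations of the two modes of this pair. By Wick's theorem, the squared norms of these components are at most $\nu\nu'$ and $(1-\nu)(1-\nu')$. By Cauchy–Schwarz, the norms add up to at most one. Induction on the number of pairs proves Eq. (12).

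For any coefficients $c_x$ on the paired configurations, Eq. (12) and Cauchy–Schwarz give

$$\Big\|\sum_xc_x\Phi_x\Big\|^2\le\sum_x|c_x|^2\,\|\Phi_x\|.$$

Let $\Pi$ project onto the paired configurations, and let $\omega_S$ be the system marginal of any $\omega\in\mathcal U$. Averaging the last inequality shows that $\Pi\omega_S\Pi\le\delta$ for a diagonal $\delta$ with $\mathrm{Tr}\,\delta\le1$. Data processing and operator monotonicity of the logarithm give

$$S(\rho\otimes\tau\|\omega)\ge S(\rho\|\Pi\omega_S\Pi)\ge S(\rho\|\delta)\ge S(\Delta\rho)-S(\rho).$$

Without an ancilla, $\omega=\Delta\rho\in\mathcal P$ attains equality. Finally, $\rho^{\otimes m}$ is paired and the right side is additive, which gives the formula for $Q^\infty$. ∎

*Example.* For the number-projected BCS state $(\sum_{k=1}^Lc_ka_k^\dagger a_{\bar k}^\dagger)^r|vac\rangle$, Eq. (11) is the Shannon entropy of the distribution proportional to $\prod_{k\in x}|c_k|^2$ on sets $x$ of $r$ pairs. Equal amplitudes give $\ln\binom Lr$. The case $r=1$ covers all pure two-fermion states, by the Slater decomposition [5].

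## V. Conclusion

The single-copy quantumness of Ref. [8] can overestimate, by an arbitrarily large amount, the entanglement that many copies must create per copy. The set of states with zero cost nevertheless stays the same under every interferometer and every ancilla. For paired fermions, the single-copy cost, the many-copy cost and the relative entropy of particle entanglement coincide and have a closed form.

Our bosonic rate comes from a compactness argument and is not explicit. The nonadditive states are large, and their saving is a small fraction of $Q$. Finding small examples, and determining how small $Q^\infty/Q$ can be, remain open problems.

## Appendix A: bosonic states

We prove Eq. (3) for bosons. A related exponential estimate, for permanents of unitary matrices, appears in Ref. [22]. By moving unoccupied modes into the ancilla, we may assume $\gamma>0$.

Let $Z\in\mathbb C^d$ have the Husimi density $f_\rho(z)=\pi^{-d}\langle z|\rho|z\rangle$. Normal ordering gives

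$$\mathbb E\,e^{2\mathrm{Re}\langle s,Z\rangle}=e^{|s|^2}P(s),\qquad P(s)=\sum_{r=0}^n\frac{\mathrm{Tr}\,\rho\,a^\dagger(s)^ra(s)^r}{(r!)^2}.$$

The polynomial $P$ has constant term one and quadratic part $\langle s|\gamma|s\rangle$. Its part of degree $2n$ is proportional to $\langle s^{\otimes n}|\rho|s^{\otimes n}\rangle$, which determines $\rho$.

(i) *Rigidity.* Let $\mathcal A$ be the compact set of contractions on $H$ with $(A+A^\dagger)/2\ge\cos1$. All of them are invertible. Define

$$\varepsilon(A)=\inf_YW_2(Z,AZ+Y),$$

where $Y$ is independent of $Z$ and $W_2$ is the quadratic Wasserstein distance between the laws. This function is bounded and Lipschitz, so $\varepsilon^2$ has a Lipschitz constant $L$ in operator norm.

Suppose $\varepsilon(A)=0$. A minimizing sequence has bounded second moments and is tight, so $AZ+Y$ has the law of $Z$ for some $Y$. The moment generating function of this $Y$ is

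$$e^{|s|^2-|A^\dagger s|^2}\,P(s)/P(A^\dagger s).$$

It is finite on $\mathbb R^{2d}$, so it extends to an entire function on $\mathbb C^{2d}$. The ratio of the two polynomials is then entire, and hence a polynomial. Their degrees are equal, so

$$P(A^\dagger s)=P(s),\qquad\text{and in particular}\qquad A\gamma A^\dagger=\gamma. \tag{A1}$$

(ii) *Random phases.* Let $\varphi_i=\theta_i-\theta_i'$, with all $\theta_i,\theta'_i$ independent and uniform on $[0,1]$. For a frame put $A(\varphi)=\sum_ie^{i\varphi_i}w_i|v_i\rangle\langle v_i|\in\mathcal A$. We claim that

$$\eta:=\inf_{\rm frames}\mathbb E\,\varepsilon(A(\varphi))^2>0. \tag{A2}$$

Suppose the expectation tends to zero along a sequence of frames. By Eq. (A1) and compactness of $\mathcal A$, so does

$$\mathbb E\,\mathrm{Tr}\,\gamma(1-A^\dagger A)=\big(1-|\mathbb Ee^{i\varphi_1}|^2\big)\sum_iw_i(1-w_i)\langle v_i|\gamma|v_i\rangle.$$

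Hence $\sum_i\min(w_i,1-w_i)\to0$. As $\sum_iw_i=d$, exactly $d$ weights tend to one, and the others have vanishing sum. Along a subsequence, the corresponding $d$ vectors converge to an orthonormal basis.

In this basis $\varepsilon(\mathrm{diag}\,e^{i\varphi})=0$ for all $\varphi\in[-1,1]^d$, by continuity. By Eq. (A1), $\rho$ is then invariant under all diagonal unitaries. Thus $\rho\in\mathcal P$, a contradiction.

(iii) *Transport.* Bolley and Villani [23] proved the following. If a probability density $f_*$ satisfies $\int e^{\alpha|z|^2}f_*<\infty$ for some $\alpha>0$, then there is $C_0$ such that

$$W_2(h,f_*)\le C_0\big[S(h\|f_*)^{1/2}+S(h\|f_*)^{1/4}\big]$$

for every probability density $h$. This applies to $f_\rho$, so there is $C$ with

$$W_2(h,f_\rho)^2\le\eta/8+C\,S(h\|f_\rho). \tag{A3}$$

Let $f$ be the Husimi density of $\rho^{\otimes m}\otimes\tau$, which is a product. Let $f_\varphi$ be its image under $U_\varphi=\sum_ie^{i\varphi_i}|u_i\rangle\langle u_i|$. Put $B_\varphi=\int\sqrt{ff_\varphi}$, and let $X$ have density $h=\sqrt{ff_\varphi}/B_\varphi$. Then

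$$S(h\|f)+S(h\|f_\varphi)=-2\ln B_\varphi.$$

We use Marton's sequential coupling [24]. Set $Z_0=X_0$. For $j=1,\dots,m$, conditionally on the past, couple $X_j$ optimally to a vector $Z_j$ of law $f_\rho$. The blocks of $\mathbf Z=(Z_0,\dots,Z_m)$ are independent. Equation (A3) and the chain rule give

$$\mathbb E|X-\mathbf Z|^2\le m\eta/8+C\,S(h\|f).$$

The same construction applied to $U_\varphi^{-1}X$ gives a vector $\mathbf Z'$, with $S(h\|f_\varphi)$ on the right. Consequently,

$$\mathbb E|\mathbf Z-U_\varphi\mathbf Z'|^2\le m\eta/2-4C\ln B_\varphi.$$

Block $j$ of $U_\varphi\mathbf Z'$ is $A_j(\varphi)Z_j'$ plus a vector independent of $Z'_j$, where $A_j$ is built from the frame of copy $j$. Therefore

$$F(\varphi):=\sum_{j=1}^m\varepsilon(A_j(\varphi))^2\le m\eta/2-4C\ln B_\varphi.$$

Since $B_\varphi\le1$, we obtain $B_\varphi\le e^{-t(F-m\eta/2)}$ whenever $0<t\le1/(4C)$.

(iv) *Averaging.* By Eq. (A2), $\mathbb EF\ge m\eta$. Let $W_i\le1$ be the squared norm of the component of $u_i$ in $H_1\oplus\dots\oplus H_m$. Changing $\varphi_i$ changes $F$ by at most $2LW_i$, and $\sum_iW_i^2\le md$. The bounded differences inequality [20] gives

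$$\mathbb EB_\varphi\le\exp\big[-\tfrac m2(t\eta-t^2L^2d)\big]=:e^{-\kappa m}.$$

For small $t$ we have $\kappa>0$, and $\kappa$ depends only on $\rho$.

Finally, the Husimi density $f_\xi$ is invariant under every $U_\theta$. The trace in Eq. (3) is at most the root fidelity, which cannot decrease under heterodyne measurement. Its square is therefore at most

$$\Big(\int\sqrt{ff_\xi}\Big)^2=\Big(\int\sqrt{f_\xi}\ \mathbb E\sqrt{f_\theta}\Big)^2\le\big\|\mathbb E\sqrt{f_\theta}\big\|_2^2=\mathbb EB_\varphi.\qquad∎$$

## Appendix B: fourth moments

We prove Eq. (9). Let $M=k\ell$, so that $D=\Theta(M^n)$, and let $r=\lfloor M^{1/8}\rfloor$.

(i) *Choice of $g$.* Draw $g(z,z')=g(z',z)$ independently and uniformly for all pairs of distinct modes, and set $g(z,z)=1$. A *string* is a list of at most four modes. It is *proper* if its first entry differs from its other entries. For a set $E$ of pairs of positions containing $(1,1)$, put

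$$g_E(X,Y)=\prod_{(e,e')\in E}g(X^e,Y^{e'}).$$

Take at most $r$ proper strings $X_p$ and at most $r$ proper strings $Y_q$, with no mode in two different strings. The factor $g(X_p^1,Y_q^1)$ occurs once in $g_E(X_p,Y_q)$ and in no other of these products. The products are therefore independent uniform signs.

By Hoeffding's inequality, a given signed sum of them exceeds $r^{7/4}$ in modulus with probability at most $2e^{-r^{3/2}/2}$. There are only $e^{O(r\ln M)}$ choices of the strings, of $E$, and of signs $\alpha_p,\beta_q$. For large $M$ we can thus fix $g$ so that, for all such families,

$$\Big|\sum_{p,q}\alpha_p\beta_q\,g_E(X_p,Y_q)\Big|\le4r^{7/4}. \tag{B1}$$

By convexity, the factor four allows arbitrary complex $\alpha_p,\beta_q$ of modulus at most one.

Now let $\mu,\mu'$ be nonnegative weights on strings of fixed lengths, each of total mass at most one. Suppose that any value of any entry has mass at most $M^{-1/2}$. If $|\alpha|,|\beta|\le1$ and both vanish off proper strings, then

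$$\Big|\sum_{X,Y}\mu(X)\mu'(Y)\alpha(X)\beta(Y)g_E(X,Y)\Big|\le4r^{-1/4}+O(r^2M^{-1/2})=o(1). \tag{B2}$$

To see this, draw $r$ independent samples from each weight, giving any missing mass to a dummy outcome with zero coefficient. The sum is the expected average over the $r^2$ pairs of samples. Two samples share a mode with total probability $O(r^2M^{-1/2})$, and otherwise Eq. (B1) applies.

(ii) *Expansion.* Write $\Phi(x)=\langle x|\Phi\rangle$, and let $g(x)$ be the product of the signs $g$ in Eq. (8). The left side of Eq. (9) is

$$D^{-2}\sum_\Phi\ \sum_{x^1,\dots,x^4}\Phi(x^1)\Phi(x^2)\overline{\Phi(x^3)\Phi(x^4)}\ \prod_{t=1}^4g(x^t),$$

restricted to terms in which the four triples of every block are equal in pairs. Call a block *trivial* if all four are equal. Otherwise it is *active*, and has exactly one of the pairings $12|34$, $13|24$, $14|23$.

Fix the type of every block, and let $\Pi$ project onto the $D$ configurations. Summing over the triples one at a time and applying Cauchy–Schwarz bounds the inner sum by $\|\Pi\Phi\|^4$. Since $\sum_\Phi\|\Pi\Phi\|^2=D$, each assignment of types contributes at most $1/D$.

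At most $(3k+1)^{31}$ assignments have fewer than 32 active blocks. The terms whose active blocks all share one pairing have inner sums totalling at most $3\|\Pi\Phi\|^4$ in absolute value, so they contribute at most $3/D$. It remains to show that each of the other assignments contributes $o(1/D)$, uniformly in the basis.

(iii) *Cancellation.* Each remaining assignment has an active block $b$ and at least 16 active blocks whose pairing differs from that of $b$.

Label $\Phi$ by its orbitals $i_1,\dots,i_n$. When these are distinct, $\Phi(x)$ is the determinant or permanent of $[u_{i_a}(z)]_{a\le n,\,z\in x}$. Only $O(M^{n-1})$ tuples have a repeated orbital, and each gives an $O(1)$ inner sum. It therefore suffices to show that the inner sum, written with determinants or permanents, has average $o(1)$ over independent uniform $i_1,\dots,i_n$.

Describe each block by two ordered triples, that is, by six labels, using the first pairing for trivial blocks. Ordering signs occur twice and cancel. Expand the four determinants or permanents, and split the sum according to the pattern of equalities among the labels. This gives $O(1)$ terms, which we bound separately.

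In a term, each label $z$ occurs in two factors $u_{i_a}(z)$ and $u_{i_{a'}}(z)$, possibly conjugated. Regard it as an edge, or a loop, of a 4-regular multigraph on $\{1,\dots,n\}$. For fixed orbitals, the absolute weight of each edge sums to at most one over $z$. The sign $\prod_tg(x^t)$ is the product of $g(z,z')$ over all pairs of labels from blocks with different pairings.

Every active block has a *single* label, meaning one that differs from all other labels. Choose a single label $z$ of block $b$, and an endpoint $a$ of it. At most 16 edges touch $a$ or a neighbour of $a$, and $z$ is one of them. Hence some active block with a different pairing has a single label $z'$ outside this set. Let $a'$ be an endpoint of $z'$. No edge touches both $a$ and $a'$.

Let $X$ list the labels at $a$, beginning with $z$. Let $Y$ list those at $a'$, beginning with $z'$. Fix all other labels, and all orbitals except $i_a$ and $i_{a'}$.

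Let $\mu(X)$ be the product of the absolute edge weights at $a$, averaged over $i_a$. Its total mass is at most one. Any value $z_0$ of any entry has mass at most

$$\frac1M\sum_i|u_i(z_0)|\le M^{-1/2}.$$

Define $\mu'(Y)$ in the same way.

Under $\mu\otimes\mu'$, the event that $X$ and $Y$ share a mode has mass $O(M^{-1/2})$. Outside this event, the equality pattern factorizes into a condition on $X$ and a condition on $Y$, which force both to be proper. The signs coupling $X$ to $Y$ form a product $g_E(X,Y)$ with $(1,1)\in E$. All other factors can be absorbed into functions $\alpha(X)$ and $\beta(Y)$ of modulus at most one.

By Eq. (B2), the sum over $X$ and $Y$ is $o(1)$, uniformly in the fixed variables and in the basis. The remaining labels have total absolute weight at most one. This proves Eq. (9). ∎
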